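\documentclass[runningheads,a4paper]{llncs}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace}

\newcommand{\pg}{\partial\Gamma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PGC}{\textsc{Partial Grundy Colouring}\xspace}
\newcommand{\Clique}{\textsc{Clique}\xspace}
\newcommand{\MIS}{\textsc{Maximum Independent Set}\xspace}

\title{Approximability and Kernelisation of the\\ Partial Grundy Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximability and Kernelisation of the Partial Grundy Number}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The partial Grundy number of a graph is the largest number of colours used by a
greedy colouring that opens a new colour only when it has to. We settle the
approximation exponent and the kernelisation complexity of this parameter. For
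every $\varepsilon>0$, it is NP-hard to approximate within $n^{1-\varepsilon}$.
Parameterised by the number $k$ of colours, the problem is WK[1]-complete, so it
has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. We
also lower the parameter dependence of the known algorithm from $2^{O(k^5)}$ to
$2^{O(k^3\log k)}$, and we approximate the parameter within $O(n^{2/3})$ on
bipartite graphs.
\end{abstract}

\section{Introduction}

The range of outcomes of greedy colouring is described by the inequalities
$$\chi(G)\ \le\ \Gamma(G)\ \le\ \pg(G)\ \le\ \Delta(G)+1 .$$
The Grundy number $\Gamma(G)$ is the worst outcome if each vertex takes the
first available colour. The partial Grundy number $\pg(G)$, introduced by
Erd\H{o}s, Hedetniemi, Laskar and Prins~\cite{EHLP03}, is the worst outcome if
each vertex may take any available colour that is already in use. Two basic
questions on $\pg(G)$ have remained unanswered: how well it can be approximated,
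and whether it admits a polynomial kernel. We answer both.

\paragraph{Basic notions.}
All graphs are finite, simple and non-empty. We write $N(v)$ for the open
neighbourhood of a vertex $v$, $\alpha(G)$ for the independence number, and
$[k]$ for $\{1,\dots,k\}$. Logarithms are binary.

A \emph{witness of order $k$} in $G$ is a sequence $(W_1,\dots,W_k)$ of pairwise
disjoint independent sets, together with vertices $v_i\in W_i$ called
\emph{centres}, such that $v_j$ has a neighbour in $W_i$ whenever $i<j$. A
witness that covers all vertices is a \emph{partial Grundy colouring}, and
$\pg(G)$ is the largest order of such a colouring. If $v_j$ has a neighbour in
$W_i$ for all $i\ne j$, then the witness is a \emph{$b$-chromatic
core}~\cite{ABKS23}. The largest order of a $b$-chromatic core is denoted by
$\Gamma_b(G)$.

\paragraph{The problem.}
We study the following problem, both with the parameter $k$ and as a
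maximisation problem.

\begin{center}
\fbox{\begin{minipage}{.93\textwidth}
\PGC\\
{\bf Input:} A graph $G$ of order $n$, a positive integer $k$.\\
{\bf Question:} Is $\pg(G)\ge k$?
\end{minipage}}
\end{center}

\noindent
It is NP-complete, also on bipartite graphs and on chordal
graphs~\cite{PV19,Shi05}.

\paragraph{Parameterised complexity.}
Standard terminology is as in~\cite{Cyg15}. A \emph{polynomial parameter
transformation} is a polynomial-time reduction whose output parameter is
polynomially bounded in its input parameter. Hermelin et al.~\cite{HKSWW15}
introduced the class WK[1], which is closed under such transformations. They
proved that \Clique is complete for this class when parameterised by $p\log n$,
where $p$ is the clique size sought and $n$ is the order of the graph. No
WK[1]-hard problem has a polynomial kernel unless
$\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

\paragraph{Approximation.}
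An algorithm has \emph{ratio} $\rho(n)$ if it always returns a partial Grundy
colouring with at least $\pg(G)/\rho(n)$ colours. Ratio $n$ is trivial. Our lower
bound uses the following theorem of H{\aa}stad~\cite{Has99}, as derandomised by
Zuckerman~\cite{Zuc07}.

\begin{theorem}[\cite{Has99,Zuc07}]\label{thm-is}
For every $\delta>0$, it is NP-hard to distinguish graphs $H$ of order $h$ with
$\alpha(H)\ge h^{1-\delta}$ from those with $\alpha(H)\le h^{\delta}$.
\end{theorem}

\paragraph{Main results.}
(1) For every $\varepsilon>0$, it is NP-hard to distinguish
$\pg(G)\le n^{\varepsilon}$ from $\pg(G)\ge n^{1-\varepsilon}$, and the same holds
for $\Gamma_b(G)$. Hence neither parameter is $n^{1-\varepsilon}$-approximable
unless $\mathrm{P}=\mathrm{NP}$.
(2) \PGC is WK[1]-complete, which rules out polynomial kernels unless
$\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
(3) It can be solved in time $2^{O(k^3\log k)}n^{O(1)}$.
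(4) Given a proper $r$-colouring, it can be approximated within
$4n^{1-1/(r+1)}$.

The shorter proofs follow their statements. All others are given in full in the
appendix.

\section{On the structure of partial Grundy colourings}\label{sec-structure}

We start with some known properties of witnesses; compare
\cite{ABKS23,ALPSV25,EGT16}.

\begin{lemma}\label{lem-witness}
Let $(W_1,\dots,W_k)$ be a witness in $G$ with centres $v_1,\dots,v_k$.
\begin{enumerate}
\item It extends in polynomial time to a partial Grundy colouring with at least
$k$ colours. Thus $\pg(G)$ is the largest order of a witness.
\item Every subsequence is a witness.
\item There is a witness $(W_1',\dots,W_k')$ with $W_i'\subseteq W_i$ and
$|W_i'|\le k$ for all $i$.
\item If $i<j$, then $W_i$ contains a vertex of $N(v_j)\setminus N(v_i)$. In
particular, no two centres have the same neighbourhood.
\end{enumerate}
\end{lemma}

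\begin{proof}
For the first item, give the uncoloured vertices, one by one, the least colour
missing from their neighbourhood. A vertex that opens a new colour is a centre
for it. The second item is immediate. For the third, keep in $W_i$ the centre
$v_i$ and one neighbour of each later centre. The fourth holds because $W_i$ is
independent and contains $v_i$. \qed
\end{proof}

If a greedy search for a witness fails, then every neighbourhood is, up to a few
vertices, a union of sets from a short list. The search that we use is due to
Agrawal et al.~\cite{ALPSV25}, who deduce from it that few bicliques cover all
edges except for a graph of small degree. We need a formulation which also
records that each vertex uses only one listed set per colour class.

\begin{lemma}\label{lem-cores}
Let $G$ be given with a proper colouring $X_1,\dots,X_r$, and let $t\ge1$. In
polynomial time, one can do one of the following.
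\begin{enumerate}
\item[(a)] Find a witness of order $t$.
\item[(b)] For each ordered pair $(a,b)$ of distinct colours, list fewer than $t$
subsets of $X_b$, called \emph{bases}, and assign to each $v\in X_a$ a base
$K_b(v)$ from this list such that
$$K_b(v)\subseteq N(v)\qquad\text{and}\qquad
|(N(v)\cap X_b)\setminus K_b(v)|\le t^2 .$$
\end{enumerate}
\end{lemma}

The second outcome certifies an upper bound.

\begin{lemma}\label{lem-bound}
If bases as in Lemma~\ref{lem-cores}(b) exist, then $\pg(G)\le r^2t^{r+1}$.
\end{lemma}

\section{Where does the hardness come from?}\label{sec-hard}

By Lemma~\ref{lem-witness}, the set $W_i$ has to separate its centre from all
later centres. There may be plenty of vertices that do this for a single later
centre, but those collected in $W_i$ have to be independent. The following
construction isolates this difficulty.

Let $H$ be a graph, and let $\cS$ be a non-empty family of subsets of $V(H)$. A
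\emph{separating sequence} is a sequence $(S_1,C_1),\dots,(S_\ell,C_\ell)$ in
which $S_i\in\cS$, each $C_i$ is a possibly empty independent set of $H$, and
\begin{equation}\label{eq-sep}
C_i\cap S_i=\emptyset\ \text{ for all } i,\qquad
C_i\cap S_j\ne\emptyset\ \text{ for all } i<j .
\end{equation}
The sets $S_i$ are necessarily distinct, but the sets $C_i$ may overlap. Let
$\lambda(H,\cS)$ be the maximum length of a separating sequence.

The graph $G(H,\cS)$ has a vertex $v_S$ for each $S\in\cS$, and a vertex $(x,T)$,
called a \emph{copy of $x$}, for each $x\in V(H)$ and $T\in\cS$. Copies of $x$
and $y$ are adjacent exactly if $xy\in E(H)$. The vertex $v_S$ is adjacent to all
copies of the elements of $S$. There are no other edges. This graph has order
$(|V(H)|+1)\,|\cS|$.

\begin{lemma}\label{lem-sandwich}
$\lambda(H,\cS)\ \le\ \pg(G(H,\cS))\ \le\ \lambda(H,\cS)+|V(H)|$.
\end{lemma}

\begin{proof}
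Given a separating sequence, put $W_i=\{v_{S_i}\}\cup(C_i\times\{S_i\})$. These
sets are disjoint because the $S_i$ are distinct. They are independent because
$C_i$ is independent and avoids $S_i$. For $i<j$, any $x\in C_i\cap S_j$ gives a
neighbour $(x,S_i)\in W_i$ of $v_{S_j}$. So we have a witness with centres
$v_{S_i}$.

Conversely, take any witness. All copies of a vertex $x$ have the same
neighbourhood, so at most one of them is a centre. Deleting at most $|V(H)|$ sets
therefore leaves a witness $(W_1,\dots,W_\ell)$ with centres
$v_{S_1},\dots,v_{S_\ell}$. Let $C_i$ consist of the vertices of $H$ that have a
copy in $W_i$. As $W_i$ is independent and contains $v_{S_i}$, the set $C_i$ is
independent in $H$ and avoids $S_i$. For $i<j$, the neighbour of $v_{S_j}$ in
$W_i$ is a copy of an element of $C_i\cap S_j$. Hence $\ell\le\lambda(H,\cS)$.
\qed
\end{proof}

The error term does not depend on $\cS$, and so it becomes negligible when
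$\lambda(H,\cS)$ is much larger than the order of $H$. We have two ways of
arranging this. The first is to take all sets of a fixed size.

\begin{lemma}\label{lem-power}
Let $1\le d\le|V(H)|$, and let $\cS_d$ be the family of all $d$-element subsets
of $V(H)$. Then
$$\binom{\alpha(H)}{d}\ \le\ \lambda(H,\cS_d)\ \le\ (\alpha(H)+1)^d .$$
Moreover, $\Gamma_b(G(H,\cS_d))\ge\binom{\alpha(H)}{d}$.
\end{lemma}

\begin{proof}
Let $I$ be a maximum independent set and $\alpha=|I|$. List the pairs
$(S,I\setminus S)$, where $S\subseteq I$ and $|S|=d$, in any order. The set
$I\setminus S$ meets every other $d$-element subset of $I$. So this is a
separating sequence, and the witness built from it in Lemma~\ref{lem-sandwich} is
a $b$-chromatic core.

For the upper bound, we show by induction on $d\ge0$ that every sequence of pairs
of sets with $|S_i|=d$ and $|C_i|\le\alpha$ that satisfies~\eqref{eq-sep} has
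length at most $(\alpha+1)^d$. For $d=0$, the length is at most one. Let $d\ge1$.
Each $S_j$ with $j\ge2$ contains some $x\in C_1$. Fix $x\in C_1$, and consider the
indices $j$ with $x\in S_j$. None of the corresponding sets $C_j$ contains $x$, so
the pairs $(S_j\setminus\{x\},C_j)$ again satisfy~\eqref{eq-sep}. The total length
is thus at most $1+\alpha(\alpha+1)^{d-1}\le(\alpha+1)^d$. \qed
\end{proof}

The upper bound is a weak form of the skew version of Bollob\'as' set-pair
inequality, proved by Frankl~\cite{Fra82}. The second way multiplies $\lambda$
exactly, which is what we need for kernelisation.

\begin{lemma}\label{lem-product}
Let $H'$ arise from $H$ by adding a set $Z$ of isolated vertices, and let
$\cS'=\{S\cup T: S\in\cS,\ T\subseteq Z\}$. Then
$\lambda(H',\cS')=2^{|Z|}\,\lambda(H,\cS)$.
\end{lemma}

\section{General graphs}

\subsection{Parameterised complexity}

Effantin, Gastineau and Togni~\cite{EGT16} placed \PGC in XP. Aboulker et
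al.~\cite{ABKS23} showed that it is in FPT on $K_{t,t}$-free graphs, and Agrawal
et al.~\cite{ALPSV25} solved it on all graphs in time $2^{O(k^5)}n^{O(1)}$. We
first improve on this bound.

\begin{theorem}\label{thm-fpt}
In time $2^{O(k^3\log k)}n^{O(1)}$, one can find a witness of order $k$ or
correctly report that $\pg(G)<k$.
\end{theorem}

As in~\cite{ALPSV25}, each set of the witness is first confined to an induced
subgraph of small degree, and then colour coding~\cite{AYZ95} is applied. The
saving comes from Lemma~\ref{lem-cores}. There are up to $k^3$ bases, but a set of
$k$ vertices uses at most $k^2$ of them, and only these have to be guessed.

The known algorithms leave open whether instances can be reduced to size
polynomial in $k$. The usual argument by disjoint union does not apply, since the
partial Grundy number of a disjoint union can be much larger than that of each
component.

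\begin{theorem}\label{thm-wk}
\PGC is WK[1]-complete. In particular, it has no polynomial kernel unless
$\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{theorem}

For the hardness, we encode \Clique in the value $\lambda(H,\cS)$ for a small
complete graph $H$. Lemma~\ref{lem-product} then turns a difference of one in this
value into a difference that exceeds the error term of Lemma~\ref{lem-sandwich}.

\subsection{Approximation}

Inapproximability has been studied for the neighbouring parameters.
Kortsarz~\cite{Kor07} excluded some constant ratio for the Grundy number unless
$\mathrm{NP}\subseteq\mathrm{RP}$, and Gal\v{c}\'{\i}k and
Katreni\v{c}~\cite{GK13} excluded ratio $n^{1/4-\varepsilon}$ for the
$b$-chromatic number unless $\mathrm{P}=\mathrm{NP}$. We know of no earlier result
of this kind for $\pg$.

Our reduction raises the gap of \MIS to a power by adding a gadget for every set
of $d$ vertices. This technique was used by Bazgan et al.~\cite{Baz15} for
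\textsc{Maximum Minimal Hitting Set}.

\begin{theorem}\label{thm-gap}
For every $\varepsilon\in(0,\frac12)$, it is NP-hard to distinguish graphs $G$ of
order $n$ with $\pg(G)\le n^{\varepsilon}$ from those with
$\Gamma_b(G)\ge n^{1-\varepsilon}$. This holds even if
$\Gamma(G)\le n^{\varepsilon}$ in both cases.
\end{theorem}

\begin{proof}
Fix an integer $d\ge3/\varepsilon$, and let $H$ be an instance of order $h$ of the
problem in Theorem~\ref{thm-is} with $\delta=1/d$. Instances of constant size can
be solved directly, so we assume that $h\ge d^d$. The graph $G=G(H,\cS_d)$ can be
built in polynomial time. Its order is $n=(h+1)\binom hd$. From
$(h/d)^d\le\binom hd\le h^d/2$, we get
$$h^d\ \le\ n\ \le\ h^{d+1}.$$

If $\alpha(H)\le h^{1/d}$, then Lemmas~\ref{lem-sandwich} and~\ref{lem-power} give
$$\pg(G)\ \le\ (2\alpha(H))^d+h\ \le\ (2^d+1)h\ \le\ h^2\ \le\ n^{2/d}\ \le\
n^{\varepsilon}.$$
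If $\alpha(H)\ge h^{1-1/d}$, then $\alpha(H)\ge d$, and Lemma~\ref{lem-power}
gives
$$\Gamma_b(G)\ \ge\ \Bigl(\frac{\alpha(H)}{d}\Bigr)^{d}\ \ge\
\frac{h^{d-1}}{d^d}\ \ge\ h^{d-2}\ \ge\ n^{1-3/(d+1)}\ \ge\ n^{1-\varepsilon}.$$

Finally, consider any first-fit colouring of $G$. Vertices with the same
neighbourhood receive the same colour, so at most $h$ colour classes contain a
copy. Any two colour classes are joined by an edge, while the vertices $v_S$ are
pairwise non-adjacent, so at most one class contains no copy. Thus
$\Gamma(G)\le h+1\le h^2\le n^{\varepsilon}$. \qed
\end{proof}

As $\Gamma_b(G)\le\pg(G)$, the gap applies to both parameters. Using it with
$\varepsilon/3$ in place of $\varepsilon$, we obtain:

\begin{corollary}\label{cor-inapprox}
Unless $\mathrm{P}=\mathrm{NP}$, there is no $\varepsilon>0$ for which $\pg(G)$ or
$\Gamma_b(G)$ can be approximated within $n^{1-\varepsilon}$ in polynomial time.
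\end{corollary}

So the exponent of the trivial ratio is optimal. The ratio itself can be improved
slightly.

\begin{corollary}\label{cor-sublinear}
\PGC can be approximated within $O\bigl(n\,(\log\log n/\log n)^{1/3}\bigr)$ in
polynomial time.
\end{corollary}

\begin{proof}
For $k\le k_0=\lceil(\log n/\log\log n)^{1/3}\rceil$, the algorithm of
Theorem~\ref{thm-fpt} runs in polynomial time. Run it for all these $k$, and extend
the largest witness found. The result is optimal or has at least $k_0$ colours.
\qed
\end{proof}

\section{Graphs of bounded chromatic number}

The proof of Theorem~\ref{thm-gap} uses graphs $H$ without large independent sets,
and these have large chromatic number. The next result shows that the same gap is
easy to detect once a colouring with a bounded number of colours is at hand.

\begin{theorem}\label{thm-colourable}
Given a graph $G$ with a proper $r$-colouring, where $r\ge2$, one can find in
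polynomial time a partial Grundy colouring with at least
$\frac14\,\pg(G)^{1/(r+1)}$ colours. This is an approximation within
$4n^{1-1/(r+1)}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem-cores} with $t=2,3,\dots$ until outcome~(b) occurs. This
happens for some $t\le n+1$. At that point we have a witness of order
$t-1\ge t/2$, which is a single vertex if $t=2$. By Lemma~\ref{lem-bound} and
$r^2\le2^{r+1}$, we have $\pg(G)\le(2t)^{r+1}$. Now extend the witness by
Lemma~\ref{lem-witness}. \qed
\end{proof}

\begin{corollary}
On bipartite graphs, \PGC can be approximated within $4n^{2/3}$ in polynomial
time.
\end{corollary}

\section{Discussion and open problems}

On general graphs, the approximation exponent and the existence of polynomial
kernels are now determined. Both lower bounds come from Lemma~\ref{lem-sandwich},
which removes the requirement that colour classes be disjoint and keeps the
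requirement that they be independent. On bipartite graphs, the roles are reversed:
independence is easy to ensure, and the colour classes compete for vertices. We
have no matching lower bounds for Theorems~\ref{thm-fpt}
and~\ref{thm-colourable}, which leaves the following questions.

\begin{itemize}
\item What is the best approximation ratio on bipartite graphs?
\item Is there a polynomial kernel on bipartite graphs?
\item A witness needs only $O(k^2)$ vertices. Can one be found in time
$2^{O(k^2\log k)}n^{O(1)}$?
\end{itemize}

\newpage
\appendix
\section{Appendix: Deferred proofs}

\subsection{Proof of Lemma~\ref{lem-cores}}

We treat each ordered pair $(a,b)$ separately and write $N_b(v)=N(v)\cap X_b$. We
maintain a witness, initially empty, that lies in $X_a\cup X_b$ and has all its
centres in $X_a$. Let $P$ be the set of vertices of $X_b$ that it currently uses.
The vertices $v\in X_a$ are processed in order of non-increasing $|N_b(v)|$, as
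follows.

\begin{itemize}
\item If some current centre $x$ satisfies $N_b(x)\setminus P\subseteq N(v)$, then
we \emph{attach} $v$ to one such $x$.
\item Otherwise, for each current centre $x$ we choose a vertex
$y_x\in N_b(x)\setminus(P\cup N(v))$. Let $W$ consist of $v$ and the chosen
vertices. We insert $W$ at the front of the witness, with centre $v$, and we attach
$v$ to itself.
\end{itemize}

In the second case, $W$ is independent, it is disjoint from the previous sets, and
it contains a neighbour of every previous centre. So we again have a witness. If
its order reaches $t$, we stop with outcome~(a).

Otherwise, the procedure ends with fewer than $t$ centres. Each step that adds a
centre adds fewer than $t$ vertices to $P$, so the final set $P$ has at most $t^2$
elements. The bases for $(a,b)$ are the sets $N_b(x)\setminus P$, where $x$ is a
centre and $P$ is this final set. If $v$ is attached to $x$, we put
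$K_b(v)=N_b(x)\setminus P$. Since $P$ only grows during the procedure,
$K_b(v)\subseteq N(v)$. Since $x$ was processed no later than $v$,
$$|N_b(v)|\ \le\ |N_b(x)|\ \le\ |K_b(v)|+|P| .$$
Therefore $|N_b(v)\setminus K_b(v)|\le|P|\le t^2$. \qed

\subsection{Proof of Lemma~\ref{lem-bound}}

Say that two vertices $v,w$ have the same \emph{type} if they lie in the same class
$X_a$ and $K_b(v)=K_b(w)$ for all $b\ne a$. There are at most $rt^{r-1}$ types.

Fix a witness and a type that occurs among its centres. Let $v_j$ be the last
centre of this type, and let $v_i$ be any other one. By Lemma~\ref{lem-witness},
$W_i$ contains a vertex $u_i\in N(v_j)\setminus N(v_i)$. The bases assigned to
$v_j$ are also assigned to $v_i$, so they are subsets of $N(v_i)$ and do not
contain $u_i$. But $v_j$ has at most $(r-1)t^2$ neighbours outside its bases. The
vertices $u_i$ are distinct, because the sets $W_i$ are disjoint. Hence at most
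$1+(r-1)t^2\le rt^2$ centres have the given type, and the order of the witness is
at most $rt^{r-1}\cdot rt^2$. \qed

\subsection{Proof of Lemma~\ref{lem-product}}

Take a separating sequence for $(H',\cS')$ and a set $T\subseteq Z$. Consider the
subsequence of those pairs $(S_i',C_i')$ with $S_i'\cap Z=T$. Each of its sets
$C_i'$ avoids $T$, so it meets the later sets $S_j'$ of the subsequence inside
$V(H)$. Intersecting all sets with $V(H)$ thus gives a separating sequence for
$(H,\cS)$. Summing over $T$ yields
$\lambda(H',\cS')\le2^{|Z|}\lambda(H,\cS)$.

Conversely, let $(S_1,C_1),\dots,(S_\ell,C_\ell)$ be a separating sequence for
$(H,\cS)$. Go through the subsets $T$ of $Z$ in order of non-decreasing size. For
each of them, list the pairs
$$\bigl(S_i\cup T,\ C_i\cup(Z\setminus T)\bigr),\qquad i=1,\dots,\ell .$$
In each pair, the second set is independent in $H'$ and avoids the first.
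Condition~\eqref{eq-sep} holds among the pairs with the same $T$. If $T'$ comes
after $T$, then $T'\not\subseteq T$, and so $Z\setminus T$ meets $T'$. We obtain a
separating sequence of length $2^{|Z|}\ell$. \qed

\subsection{Proof of Theorem~\ref{thm-fpt}}

Let $G=(V,E)$. We may assume that $2\le k\le n$. Compute a first-fit colouring of
$G$. If it has at least $k$ colours, then its first $k$ classes form a witness.
Otherwise, apply Lemma~\ref{lem-cores} to this colouring, with $t=k$. In
outcome~(a), we are done. In outcome~(b), we have at most $k^3$ bases in total.
Each vertex is assigned at most $k$ bases, is adjacent to all their elements, and
has at most $k^3$ further neighbours.

\paragraph{Reducing the degree.}
For a set $\cA$ of bases, let $Y(\cA)$ consist of the vertices $v$ such that all
bases assigned to $v$ belong to $\cA$ and $v$ lies in no member of $\cA$. We need
two properties.
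\begin{enumerate}
\item The graph $G[Y(\cA)]$ has maximum degree at most $k^3$. Indeed, the bases
assigned to a vertex of $Y(\cA)$ are disjoint from $Y(\cA)$.
\item Every independent set $W$ with $|W|\le k$ is contained in $Y(\cA)$ for some
$\cA$ with $|\cA|\le k^2$. Indeed, let $\cA$ consist of the bases assigned to the
vertices of $W$. Each of them lies in the neighbourhood of a vertex of $W$, so it is
disjoint from $W$.
\end{enumerate}

\paragraph{The algorithm.}
Put $m=k^2(k^3+1)$. By~\cite{NSS95} (see also~\cite[Section~5.6]{Cyg15}), one can
construct in time polynomial in $m$ and $n$ a family of functions $f:V\to[m^2]$
such that, for every set of at most $m$ vertices, some member of the family is
injective on it. We try all combinations of
\begin{itemize}
\item sets of bases $\cA_1,\dots,\cA_k$, each of size at most $k^2$,
\item a function $f$ from the family, and
\item pairwise disjoint sets $R_1,\dots,R_k\subseteq[m^2]$, each of size at most
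$k$.
\end{itemize}
For each combination, let $I_i$ be the set of isolated vertices in the subgraph
induced by $Y(\cA_i)\cap f^{-1}(R_i)$. The sets $I_1,\dots,I_k$ are independent and
pairwise disjoint. We test whether every $I_j$ contains a vertex with a neighbour
in each $I_i$, $i<j$. If so, we return $(I_1,\dots,I_k)$, which is then a witness.
If no combination passes the test, we report that $\pg(G)<k$.

The number of combinations is at most
$$(k^3+1)^{k^3}\cdot(m^2+1)^{k^2}\cdot n^{O(1)}\ =\ 2^{O(k^3\log k)}\,n^{O(1)},$$
and each takes polynomial time.

\paragraph{Correctness.}
Suppose that $\pg(G)\ge k$. By Lemma~\ref{lem-witness}, there is a witness
$(W_1,\dots,W_k)$ with $|W_i|\le k$ for all $i$. By the second property, we can
choose $\cA_i$ with $W_i\subseteq Y(\cA_i)$. Let $T$ be the union, over all $i$, of
$W_i$ and of the set of neighbours of $W_i$ in $Y(\cA_i)$. By the first property,
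$|T|\le m$. Choose $f$ injective on $T$, and put $R_i=f(W_i)$. These sets are
pairwise disjoint.

Let $w\in W_i$, and let $u\in Y(\cA_i)$ be a neighbour of $w$. Then
$u\in T\setminus W_i$, so $f(u)\notin R_i$. Hence $w\in I_i$. Thus
$W_i\subseteq I_i$ for all $i$, and this combination passes the test. \qed

\subsection{Proof of Theorem~\ref{thm-wk}}

We give polynomial parameter transformations to and from \Clique, parameterised by
the clique size times the logarithm of the order.

\paragraph{Membership.}
Let $(G,k)$ be an instance with $G=(V,E)$ and $k\le n$. If $\log n\ge k^4$, then
Theorem~\ref{thm-fpt} solves it in polynomial time, so we assume that
$\log n<k^4$. A witness of order $k$ exists if and only if there are vertices
$w_{ij}$, for $1\le i\le j\le k$, such that
\begin{itemize}
\item $w_{ij}w_{ij'}\notin E$ for all $j\ne j'$, where the two vertices may
coincide,
\item $w_{ij}\ne w_{i'j'}$ whenever $i\ne i'$, and
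\item $w_{ij}w_{jj}\in E$ whenever $i<j$.
\end{itemize}
Here $w_{ii}$ is the centre of $W_i=\{w_{ij}: j\ge i\}$. Each condition involves
two of the $p=k(k+1)/2$ index pairs. Form the graph with vertices $((i,j),w)$, for
$i\le j$ and $w\in V$. Join two of them if their index pairs differ and they
violate no condition. This graph has a clique of size $p$ exactly if
$\pg(G)\ge k$, and $p\log(pn)$ is polynomial in $k$.

\paragraph{Hardness: covering sequences.}
Let $\cQ$ be a family of non-empty subsets of a set $U$. Call a sequence of members
of $\cQ$ a \emph{covering sequence} if each term has an element that lies in no
earlier term. (Such sequences were studied by Bre\v{s}ar et al.~\cite{BGMRR14}.)
Let $H$ be the complete graph on $U$, and let $\cS=\{U\setminus Q: Q\in\cQ\}$. An
independent set of $H$ has at most one element. So $S_1,\dots,S_\ell$ are the first
components of a separating sequence if and only if, for each $i<\ell$, some element
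lies in $U\setminus S_i$ but in no $U\setminus S_j$ with $j>i$. Reversing the
order, we see that $\lambda(H,\cS)$ is the maximum length of a covering sequence.

\paragraph{Hardness: the set system.}
Let $(F,p)$ be an instance of \Clique, where $2\le p\le|V(F)|$. Identify the
vertices of $F$ with distinct strings of $s=\lceil\log|V(F)|\rceil$ bits. Put
$$q=ps,\qquad B=2q+2,\qquad L=B(q+1),\qquad \ell=L\binom p2+Bq .$$
The set $U$ is the disjoint union of
\begin{itemize}
\item $2q$ \emph{blocks} $D(i,g,e)$ of $B$ elements each, for $i\in[p]$, $g\in[s]$
and $e\in\{0,1\}$, and
\item a set $M$ of \emph{markers} $(i,j,a)$, for $1\le i<j\le p$ and $a\in[L]$.
\end{itemize}
For a vertex $x=x_1\cdots x_s$ of $F$, let $D_i(x)=\bigcup_{g\in[s]}D(i,g,x_g)$.
The family $\cQ$ has two kinds of members.
\begin{itemize}
\item For all $i<j$, all ordered pairs $(x,y)$ of adjacent vertices of $F$, and all
$a\in[L]$, it contains the \emph{edge set}
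$$Q(i,j,x,y,a)=D_i(x)\cup D_j(y)\cup\{(i,j,1),\dots,(i,j,a)\}.$$
\item For each $u\in U\setminus M$, it contains the \emph{closing set}
$M\cup\{u\}$.
\end{itemize}
We claim that $F$ has a clique of size $p$ if and only if there is a covering
sequence of length at least $\ell$.

Let $x^1,\dots,x^p$ form a clique. For each pair $i<j$, list the sets
$Q(i,j,x^i,x^j,a)$ for $a=1,\dots,L$. Each of them brings a new marker. Together
they cover exactly $q$ blocks. Append the closing sets of the $Bq$ elements of the
other blocks. This is a covering sequence of length $\ell$.

Conversely, take a covering sequence of length at least $\ell$. Its \emph{first
part} consists of the terms before the first closing set, or of all terms if there
is no closing set. Let $J$ be the set of pairs $(i,j)$ that occur in the edge sets
of the first part, and let $c\le2q$ be the number of blocks that these sets cover.
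An edge set contains each block either completely or not at all. So each term of
the first part brings a new marker or a new block, and there are at most $L|J|+c$
such terms. The first closing set covers all markers. Every term after it must
therefore bring a new element of one of the other $2q-c$ blocks. Using
$c+1\le B-1$, we find that the length of the sequence is at most
\begin{equation}\label{eq-length}
L|J|+c+1+B(2q-c)\ \le\ L|J|+B-1+B(2q-c).
\end{equation}
If $|J|\le\binom p2-1$, then the right-hand side of~\eqref{eq-length} is at most
$$L\binom p2-B(q+1)+B-1+2Bq\ =\ \ell-1 .$$
If $c\ge q+1$, then it is at most
$$L\binom p2+B-1+B(q-1)\ =\ \ell-1 .$$
Hence $J$ contains all pairs, and $c\le q$.

Every $i\in[p]$ occurs in some pair. So for each of the $q$ pairs $(i,g)$, the first
part covers at least one of the blocks $D(i,g,0)$ and $D(i,g,1)$. As $c\le q$, it
covers exactly one. Consequently, all edge sets of the first part that involve the
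index $i$ use the same vertex $x^i$ for it. Since $(i,j)\in J$ for all $i<j$, the
vertices $x^1,\dots,x^p$ are pairwise adjacent in $F$. This proves the claim.

\paragraph{Hardness: the graph.}
Let $H$ and $\cS$ be obtained from $U$ and $\cQ$ as above. Put
$z=\lceil\log|U|\rceil+2$, so that $|U|+z<2^z\le8|U|$. Apply
Lemma~\ref{lem-product} with $|Z|=z$, and output
$$G=G(H',\cS')\qquad\text{and}\qquad k=2^z\ell .$$
If $F$ has a clique of size $p$, then $\lambda(H,\cS)\ge\ell$, and
Lemmas~\ref{lem-sandwich} and~\ref{lem-product} give $\pg(G)\ge k$. Otherwise,
$\lambda(H,\cS)\le\ell-1$, and the same lemmas give
$$\pg(G)\ \le\ 2^z(\ell-1)+|U|+z\ <\ k .$$
The numbers $|U|$, $2^z$ and $\ell$ are polynomial in $q=ps$, and hence so is $k$.
The family $\cS'$ has $2^z|\cQ|$ members, which is polynomial in $|V(F)|$. Thus the
construction is a polynomial parameter transformation. \qed

\end{document}
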